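\documentclass[12pt,reqno]{amsart}

\numberwithin{equation}{section}
\usepackage{amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}

\def\rad#1{\mathrm{Rad}(#1)}
\def\id{\mathrm{id}_X}

\begin{document}

\title{A short proof of the structure theorems for abelian-by-cyclic Moufang loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Moufang loop, abelian-by-cyclic loop, construction pair, Moufang permutation, isotope}
\subjclass{20N05}

\begin{abstract}
Dr\'apal and Vojt\v{e}chovsk\'y built Moufang loops from construction pairs on abelian groups, and they showed that every split $3$-divisible abelian-by-cyclic Moufang loop arises in this way from a Moufang permutation. We give a short proof of both results. When elements are written as triples, the multiplication takes the form $[p,x,q][q,y,r]=[p,x+_{p+q+r}y,r]$ for a sequence of abelian group operations $+_n$. We need nothing from loop theory beyond the Moufang identities and diassociativity. Two hypotheses of the original theorems turn out to be superfluous.
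\end{abstract}

\maketitle

\section{Introduction}\label{Sc:Intro}

A loop $Q$ is \emph{abelian-by-cyclic} if it has a normal subloop $X$ such that $X$ is an abelian group and $Q/X$ is a cyclic group. It is \emph{split} if moreover $Q=CX$ and $C\cap X=1$ for a cyclic subgroup $C$, and it is \emph{$3$-divisible} if each of its elements is a cube. A split abelian-by-cyclic group is described by $C$ and a single automorphism of $X$. In a Moufang loop, conjugation need not induce an automorphism of $X$. Dr\'apal and Vojt\v{e}chovsk\'y \cite{DV} determined what takes its place in the $3$-divisible case.

The purpose of this paper is to give a short proof of the four main theorems of \cite{DV}, numbered 4.7, 10.1, 10.4 and 10.6 there. They appear here as Theorem \ref{Th:Construction} (construction pairs yield Moufang loops), Theorem \ref{Th:Formula} (conjugation by $a$ is a Moufang permutation on $X$ and it determines the multiplication on $\langle a^3\rangle X$), Theorem \ref{Th:Image} (every $3$-divisible abelian-by-cyclic Moufang loop is a homomorphic image of a loop so constructed) and Theorem \ref{Th:Split} (the description of the split loops). No result of \cite{DV} is used.

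\subsection{A brief account of earlier work}

Classical examples of nonassociative Moufang loops with a cyclic factor are the doubles of Chein \cite{Chein} and the loops of order $pq^3$ of Rajah \cite{Rajah}. Grishkov and Zavarnitsine \cite{GZ} obtained a series of abelian-by-cyclic Moufang loops from groups with triality.

The general theory begins with Gagola \cite{Gagola}. He expressed the multiplication of a Moufang loop $N\langle u\rangle$, with $N$ normal and $u$ of finite order coprime to three, in terms of $N$ and the conjugation by $u$. His formula need not produce a Moufang loop when the conjugation is replaced by an arbitrary semiautomorphism of $N$. The loops it does produce were studied by Greer and Raney \cite{GR}, and conditions under which they are Moufang were found by Dr\'apal \cite{Drapal}.

For abelian $N$, the paper \cite{DV} gives explicit conditions and an explicit multiplication. Its proof, the only one known to us, has three parts: a direct verification of the loop axioms and of a Moufang identity (Section 4), a theory of induced pseudoautomorphisms and semiautomorphisms (Sections 7 and 8), and two parallel calculi for the powers of the permutations involved (Sections 3 and 9).

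\subsection{A summary of the results and of the proof}

The two definitions below are from \cite{DV}. In both of them $(X,+)$ is an abelian group, and the identities are required for all $x,y,z\in X$.

\begin{definition}\label{Df:CP}
A \emph{construction pair} $(g,\gamma)$ on $X$ consists of a permutation $g$ of $X$ and a symmetric alternating biadditive mapping $\gamma:X\times X\to X$ such that
\begin{align}
g^{-1}(gx+gy)&=x+y+\gamma(x,y)+g^{-1}\gamma(x,y)+g^{-2}\gamma(x,y),\tag{C1}\label{C1}\\
\gamma(\gamma(x,y),z)&=0,\tag{C2}\label{C2}\\
g^{-1}\gamma(x,y)&=\gamma(gx,y).\tag{C3}\label{C3}
\end{align}
\end{definition}

\begin{definition}\label{Df:MP}
A \emph{Moufang pair} $(f,\beta)$ on $X$ consists of a permutation $f$ of $X$ and a symmetric alternating biadditive mapping $\beta:X\times X\to X$ such that
\begin{align}
f^{-1}(fx+fy)&=x+y+\beta(x,y),\tag{P1}\label{P1}\\
\beta(\beta(x,y),z)&=0,\tag{P2}\label{P2}\\
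f\beta(f^3x,y)&=\beta(fx,fy).\tag{P3}\label{P3}
\end{align}
The permutation $f$, which determines $\beta$, is then called a \emph{Moufang permutation}.
\end{definition}

For integers $i,j$ put $I(i,j)=\{k\in\mathbb Z:\min(i,j)\le k<\max(i,j)\}$. Given a construction pair $(g,\gamma)$ on $X$ and a cyclic group $C=\langle b\rangle$, the loop $C\ltimes_{(g,\gamma)}X$ of \cite{DV} is the set $C\times X$ with the product
\begin{equation}\label{Eq:Mult}
(b^i,x)(b^j,y)=\Big(b^{i+j},\ g^{-j}x+y+\sum_{k\in I(i+j,-j)}g^{-k}\gamma(x,y)\Big).
\end{equation}
If $(f,\beta)$ is a Moufang pair then $(f^3,\beta)$ is a construction pair. The split $3$-divisible abelian-by-cyclic Moufang loops are found among the resulting loops $C\ltimes_{(f^3,\beta)}X$.

Our proof rests on a change of coordinates. Let $[p,x,q]$ stand for $b^pxb^{-q}$. Then \eqref{Eq:Mult} becomes
\begin{equation}\label{Eq:Rule}
[p,x,q]\,[q,y,r]=[p,\ x+_{p+q+r}y,\ r],
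\end{equation}
where each $+_n$ is an abelian group operation on $X$. In these coordinates the inverse property is immediate and the Moufang identity takes a few lines. Conversely, a rule of this shape holds in every Moufang loop, cf.~Lemma \ref{Lm:Three}. A single instance of the Moufang identity then shows that $\beta$ is biadditive, and \eqref{P2} and \eqref{P3} follow quickly, cf.~Proposition \ref{Pr:Conj}. This replaces the theory of pseudoautomorphisms and semiautomorphisms. The two calculi of powers are replaced by Lemma \ref{Lm:Shift}.

The statements also improve slightly. For finite $C$ it is assumed in \cite{DV} that $g^{|C|}=\id$ and that every sum $\sum_{0\le k<|C|}g^kx$ lies in the radical of $\gamma$. We show that the first condition implies the second. As a consequence, $X$ need not be $3$-divisible in Theorem \ref{Th:Split}. We do not revisit the further properties of the constructed loops that are established in \cite[Sections 5, 6 and Proposition 10.5]{DV}.

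\medskip

Several ingredients are borrowed. The isotopes $xc^{-1}\cdot cy$, and their relation to conjugation when $c$ is a cube, go back to Bruck \cite[Chapter VII]{Bruck}. Lemma \ref{Lm:Three} is a symmetric form of the formula of Gagola \cite{Gagola} and of \cite[Propositions 2.5 and 2.6]{DV}, and the triples are multiplied as in a Brandt groupoid. The use of symmetric differences of intervals is from \cite{DV}, and so is the idea of deriving \eqref{P2} from mappings that respect two group operations at once. The ring calculation by which we carry out that idea is essentially the one in Childs' criterion for bi-skew braces \cite[Proposition 4.1]{Childs}.

\section{Background}\label{Sc:Background}

\subsection{Mappings}

Let $(X,+)$ be an abelian group and let $\gamma:X\times X\to X$ be \emph{symmetric}, \emph{alternating} and \emph{biadditive}, that is, $\gamma(x,y)=\gamma(y,x)$, $\gamma(x,x)=0$ and $\gamma$ is additive in each argument. Expanding $\gamma(x+y,x+y)=0$ gives $2\gamma(x,y)=0$, so we may ignore the signs of values of $\gamma$. The \emph{radical} of $\gamma$ is the subgroup $\rad\gamma$ of all $x$ such that $\gamma(x,y)=0$ for every $y$.

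\subsection{Moufang loops}

A \emph{loop} is a set with a multiplication that has a neutral element and bijective left and right translations. It is \emph{Moufang} if it satisfies
\begin{equation}\label{M}
uv\cdot wu=(u\cdot vw)u.\tag{M}
\end{equation}
We quote two facts from \cite[Chapter VII]{Bruck}: a Moufang loop also satisfies $u(v\cdot uw)=(uv\cdot u)w$, and it is \emph{diassociative}, which means that any two elements generate a group. Hence
\begin{equation}\label{Eq:Moves}
au\cdot va=a(uv)a\qquad\text{and}\qquad aua\cdot a^{-1}v=a(uv).
\end{equation}
The conjugation $T_a:u\mapsto aua^{-1}$ permutes every normal subloop, and $T_a^n=T_{a^n}$.

\begin{lemma}\label{Lm:Three}
Let $a,x,y$ be elements of a Moufang loop, let $p,q,r\in\mathbb Z$ and $n=p+q+r$. Then
\begin{displaymath}
a^pxa^{-q}\cdot a^qya^{-r}=a^p\,(xa^{-n}\cdot a^ny)\,a^{-r}.
\end{displaymath}
\end{lemma}
\begin{proof}
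Put $u=a^pxa^{-q}$ and $v=a^qya^{-r}$, and define $z(p,q,r)$ by $uv=a^p\,z(p,q,r)\,a^{-r}$. The two identities \eqref{Eq:Moves} say that
\begin{displaymath}
z(p+1,q,r-1)=z(p,q,r)\qquad\text{and}\qquad z(p+1,q-1,r)=z(p,q,r).
\end{displaymath}
Thus $z(p,q,r)$ depends only on $p+q+r$, and it equals $z(0,n,0)=xa^{-n}\cdot a^ny$.
\end{proof}

\section{The additions attached to a construction pair}\label{Sc:Additions}

In this section we introduce the operations $+_n$. Until the end of Lemma \ref{Lm:Shift}, let $g$ and $\gamma$ be as in Definition \ref{Df:CP}, except that \eqref{C1} is not assumed.

By \eqref{C3} we have $g^{-1}(0)=g^{-1}\gamma(0,0)=\gamma(g(0),0)=0$. Iterating \eqref{C3} in both directions and using the symmetry of $\gamma$, we get
\begin{equation}\label{Eq:Balanced}
\gamma(g^ix,g^jy)=g^{-i-j}\gamma(x,y)
\end{equation}
for all $i,j\in\mathbb Z$. For $n\in\mathbb Z$ define
\begin{displaymath}
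\gamma_n(x,y)=\sum_{k\in I(0,n)}\gamma(g^kx,y)\qquad\text{and}\qquad x+_ny=x+y+\gamma_n(x,y).
\end{displaymath}
In particular, $+_0$ is $+$ and $\gamma_1=\gamma$.

\begin{lemma}\label{Lm:Basic}
Let $m,n\in\mathbb Z$ and $x,y\in X$. Then:
\begin{enumerate}
\item[(i)] $\gamma_n$ is symmetric and biadditive, it takes values in $\rad\gamma$, and it vanishes when one of its arguments is in $\rad\gamma$,
\item[(ii)] $\gamma_n(x,g^mx)=0$,
\item[(iii)] $\gamma_n(g^mx,y)=\gamma_m(x,y)+\gamma_{m+n}(x,y)$,
\item[(iv)] $(X,+_n)$ is an abelian group with neutral element $0$ and inverses $-x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The summand $\gamma(g^kx,y)$ is additive in $y$, vanishes for $y\in\rad\gamma$, and lies in $\rad\gamma$ by \eqref{C2}. It is symmetric because it equals $g^{-k}\gamma(x,y)$. This proves (i). Part (ii) follows from \eqref{Eq:Balanced} and $g(0)=0$.

The left hand side of (iii) is the sum of $\gamma(g^kx,y)$ over $k\in I(m,m+n)$. This interval is the symmetric difference of $I(0,m)$ and $I(0,m+n)$, and $2\gamma=0$, so (iii) holds.

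By (i), both bracketings of $x+_ny+_nz$ equal $x+y+z+\gamma_n(x,y)+\gamma_n(x,z)+\gamma_n(y,z)$. The rest of (iv) is clear from (i) and (ii).
\end{proof}

\begin{lemma}\label{Lm:Shift}
Let $d\in\mathbb Z$ and let $h$ be a permutation of $X$ that commutes with $g$ and satisfies
\begin{displaymath}
h(x+_dy)=hx+hy\qquad\text{and}\qquad h\gamma(g^dx,y)=\gamma(hx,hy)
\end{displaymath}
for all $x,y\in X$. Then $h^m$ is an isomorphism $(X,+_{n+md})\to(X,+_n)$ for all $m,n\in\mathbb Z$.
\end{lemma}
\begin{proof}
It suffices to treat $m=1$. For $v\in\rad\gamma$ we have $x+v=x+_dv$ and therefore $h(x+v)=hx+hv$. By Lemma \ref{Lm:Basic}(iii),
\begin{displaymath}
x+_{n+d}y=(x+_dy)+\sum_{k\in I(0,n)}\gamma(g^dg^kx,y).
\end{displaymath}
Each term of the sum lies in $\rad\gamma$, so $h$ can be applied term by term. The result is $hx+hy+\sum_{k\in I(0,n)}\gamma(g^khx,hy)=hx+_nhy$.
\end{proof}

\begin{corollary}\label{Cr:Shift}
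If $(g,\gamma)$ is a construction pair then $g^m(x+_{n+3m}y)=g^mx+_ng^my$ for all $m,n\in\mathbb Z$ and $x,y\in X$.
\end{corollary}
\begin{proof}
Take $h=g$ and $d=3$ in Lemma \ref{Lm:Shift}. Its hypotheses hold by \eqref{C1} and \eqref{Eq:Balanced}.
\end{proof}

\begin{corollary}\label{Cr:MPCP}
If $(f,\beta)$ is a Moufang pair then $(g,\gamma)=(f^3,\beta)$ is a construction pair, and its additions are $x+_ny=f^{-n}(f^nx+f^ny)$.
\end{corollary}
\begin{proof}
The right hand side of \eqref{P3} is symmetric in $x$ and $y$, so $\beta(gx,y)=\beta(x,gy)$. Three applications of \eqref{P3} now give $g\beta(g^3x,y)=\beta(gx,gy)=\beta(g^2x,y)$, which is \eqref{C3} with $g^2x$ in place of $x$. Condition \eqref{C2} is \eqref{P2}. We may thus take $h=f$ and $d=1$ in Lemma \ref{Lm:Shift}, whose hypotheses are \eqref{P1} and \eqref{P3}. It yields $f^n(x+_ny)=f^nx+f^ny$, and the case $n=3$ is \eqref{C1}.
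\end{proof}

\section{From construction pairs to Moufang loops}\label{Sc:Construction}

Throughout this section $(g,\gamma)$ is a construction pair on $(X,+)$ and $C=\langle b\rangle$ is a cyclic group. By \eqref{Eq:Balanced}, the sum in \eqref{Eq:Mult} is $\gamma_{i+2j}(g^{-j}x,y)$. Hence \eqref{Eq:Mult} reads
\begin{equation}\label{Eq:Short}
(b^i,x)(b^j,y)=(b^{i+j},\ g^{-j}x+_{i+2j}y).
\end{equation}

\begin{lemma}\label{Lm:Defined}
The product \eqref{Eq:Mult} is well defined if and only if $C$ is infinite or $g^{|C|}=\id$.
\end{lemma}
\begin{proof}
We can assume that $N=|C|$ is finite. If the product is well defined then $(b^0,x)(b^N,0)=(b^0,x)(b^0,0)$, so $g^{-N}x=x$. Conversely, let $g^N=\id$. Then $\gamma_{3N}=0$ by Corollary \ref{Cr:Shift} with $m=N$, $n=0$, while $\gamma_{n+N}=\gamma_n+\gamma_N$ for all $n$ by Lemma \ref{Lm:Basic}(iii). As $2\gamma_N=0$, we get $\gamma_N=3\gamma_N=\gamma_{3N}=0$. Thus $+_n$ depends only on $n$ modulo $N$, and \eqref{Eq:Short} is well defined.
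\end{proof}

\begin{remark}
Since $\gamma_N(x,y)=\gamma(\sum_{0\le k<N}g^kx,y)$, the equality $\gamma_N=0$ is precisely the additional condition imposed in \cite[Lemma 4.4]{DV}.
\end{remark}

We use the notation $C\ltimes_{(g,\gamma)}X$ only when the condition of Lemma \ref{Lm:Defined} holds.

\begin{theorem}\label{Th:Construction}
$Q=C\ltimes_{(g,\gamma)}X$ is a Moufang loop in which $(1,0)$ is the neutral element and $(b^i,x)^{-1}=(b^{-i},-g^ix)$. It is a split extension of the normal subgroup $1\times X\cong X$ by the subgroup $C\times0\cong C$.
\end{theorem}
\begin{proof}
Put $[p,x,q]=(b^{p-q},g^qx)$. Then
\begin{equation}\label{Eq:Slide}
[p,x,q]=[p-m,g^mx,q-m]
\end{equation}
for all $m$, so every element of $Q$ can be written with a prescribed first or last index. By \eqref{Eq:Short} and Corollary \ref{Cr:Shift},
\begin{displaymath}
[p,x,q][q,y,r]=(b^{p-r},\ g^rx+_{p+q-2r}g^ry)=[p,\ x+_{p+q+r}y,\ r],
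\end{displaymath}
which is \eqref{Eq:Rule}.

\textit{Loop axioms.} The element $(1,0)$ equals $[q,0,q]$ for every $q$, so it is neutral. Let $u=[p,x,q]$ and $u'=[q,-x,p]$. For $v=[q,y,r]$ and $w=[r,y,p]$, all four products in $u'\cdot uv$ and $wu\cdot u'$ are computed in the same group $(X,+_{p+q+r})$. Hence $u'\cdot uv=v$ and $wu\cdot u'=w$. The same holds with $u$ and $u'$ interchanged, so the translations by $u$ are bijective and $u'=u^{-1}$. In particular, $(b^i,x)^{-1}=[0,-x,i]=(b^{-i},-g^ix)$, because $g^i$ is an isomorphism $(X,+_{3i})\to(X,+)$.

\textit{Moufang identity.} Any three elements of $Q$ can be written as
\begin{displaymath}
u=[m,x,k],\qquad v=[k,y,n-k],\qquad w=[n-k,z,0].
\end{displaymath}
Put $x'=g^mx$ and $t=y+_nz$. Then $u=[0,x',k-m]$ by \eqref{Eq:Slide}, and \eqref{Eq:Rule} gives
\begin{align*}
uv\cdot wu&=[m,\ (x+_{m+n}y)+_n(z+_{n-m}x'),\ k-m],\\
(u\cdot vw)u&=[m,\ (x+_{m+k}t)+_kx',\ k-m].
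\end{align*}
By parts (i) and (ii) of Lemma \ref{Lm:Basic}, the two middle entries are
\begin{align*}
&x+x'+t+\big(\gamma_{m+n}(x,y)+\gamma_n(x',y)\big)+\big(\gamma_n(x,z)+\gamma_{n-m}(x',z)\big),\\
&x+x'+t+\big(\gamma_{m+k}(x,t)+\gamma_k(x',t)\big).
\end{align*}
By part (iii), the three large parentheses are $\gamma_m(x,y)$, $\gamma_m(x,z)$ and $\gamma_m(x,t)$. Since $\gamma_m(x,t)=\gamma_m(x,y)+\gamma_m(x,z)$ by part (i), the identity \eqref{M} holds.

\textit{Splitting.} By \eqref{Eq:Short}, the projection $Q\to C$ is a homomorphism with kernel $1\times X\cong X$, it restricts to an isomorphism on $C\times 0$, and $(b^i,x)=(b^i,0)(1,x)$.
\end{proof}

\section{Conjugations are Moufang permutations}\label{Sc:Conjugation}

For the remainder of the paper, except in Theorem \ref{Th:Split}, we fix the following.

\begin{notation*}
Let $X$ be an abelian normal subgroup of a Moufang loop $Q$. Products within $X$ will be written additively. Let $a\in Q$ and $b=a^3$, let $f$ be the restriction of $T_a$ to $X$, and let $g=f^3$. For $x,y\in X$ and $n\in\mathbb Z$ put
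\begin{displaymath}
x\oplus_ny=f^{-n}(f^nx+f^ny),\qquad x\oplus y=x\oplus_1y,\qquad \beta(x,y)=(x\oplus y)-x-y.
\end{displaymath}
\end{notation*}

Each $(X,\oplus_n)$ is an abelian group with neutral element $0$, being a copy of $(X,+)$. Lemma \ref{Lm:Three} with $p=q=r=n$ shows that $x\oplus_ny=xb^{-n}\cdot b^ny$. Applying the lemma once more, now to $b$, we obtain
\begin{equation}\label{Eq:Inner}
b^pxb^{-q}\cdot b^qyb^{-r}=b^p\,(x\oplus_{p+q+r}y)\,b^{-r}
\end{equation}
for all $x,y\in X$ and $p,q,r\in\mathbb Z$.

\begin{proposition}\label{Pr:Conj}
$(f,\beta)$ is a Moufang pair on $(X,+)$.
\end{proposition}
\begin{proof}
Let $\beta'(x,y)=(x\oplus_{-1}y)-x-y$. Clearly, \eqref{P1} holds, $\beta$ and $\beta'$ are symmetric, and $\beta(x,0)=0$. By diassociativity, $x\oplus x=xb^{-1}\cdot bx=x+x$, so $\beta$ is alternating.

\textit{Biadditivity.} Let $x,y,z\in X$ and $u=bx=(gx)b$. By \eqref{Eq:Inner},
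\begin{alignat*}{2}
uy\cdot zu&=b(x\oplus y)\cdot(z\oplus_{-1}gx)b&&=b\big((x\oplus y)+(z\oplus_{-1}gx)\big)b,\\
(u\cdot yz)u&=b(x\oplus(y+z))\cdot(gx)b&&=b\big((x\oplus(y+z))+gx\big)b.
\end{alignat*}
The identity \eqref{M} therefore gives $\beta(x,y)+\beta'(gx,z)=\beta(x,y+z)$. Setting $y=0$ yields
\begin{equation}\label{Eq:Prime}
\beta'(gx,z)=\beta(x,z).
\end{equation}
Hence $\beta(x,y)+\beta(x,z)=\beta(x,y+z)$, and $\beta$ is biadditive.

The associative law for $\oplus$ now expands to $\beta(\beta(x,y),z)=\beta(x,\beta(y,z))$. Thus $\beta$ is the multiplication of a commutative associative ring on $(X,+)$ in which all squares are zero. In this ring every product with a repeated factor vanishes.

\textit{Condition \eqref{P3}.} Since $\beta(x+y,\beta(x,y))=0$, we have $x\oplus y=(x+y)\oplus\beta(x,y)$. Applying $f$ gives $fx+fy=f(x+y)+f\beta(x,y)$. On the other hand, $f(x+y)=fx\oplus_{-1}fy=fx+fy+\beta'(fx,fy)$. So $f\beta(x,y)=-\beta'(fx,fy)$. Replacing $x$ by $gx$ and using \eqref{Eq:Prime}, we get
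\begin{displaymath}
f\beta(gx,y)=-\beta'(gfx,fy)=-\beta(fx,fy)=\beta(fx,fy).
\end{displaymath}

\textit{Condition \eqref{P2}.} By \eqref{P3}, the isomorphism $f:(X,\oplus)\to(X,+)$ conjugates the mapping $y\mapsto\beta(gx,y)$ into the additive mapping $y\mapsto\beta(fx,y)$. As $gx$ ranges over all of $X$, it follows that $\beta(x,y\oplus z)=\beta(x,y)\oplus\beta(x,z)$ for all $x,y,z\in X$. This expands to $\beta(x,\beta(y,z))=\beta(\beta(x,y),\beta(x,z))$, and the right hand side is a product with the repeated factor $x$.
\end{proof}

\section{The structure of abelian-by-cyclic Moufang loops}\label{Sc:Main}

It remains to compare the rule \eqref{Eq:Inner} with the construction of Section \ref{Sc:Construction}.

\begin{theorem}\label{Th:Formula}
The restriction $f$ of $T_a$ to $X$ is a Moufang permutation, and
\begin{align}
a^{3i}x\cdot a^{3j}y&=a^{3(i+j)}\Big(f^{-3j}x+y+\sum_{k\in I(i+j,-j)}f^{-3k}\beta(x,y)\Big),\label{Eq:F1}\\
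a^{3i}x\cdot ya^{3j}&=a^{3(i+j)}\Big(f^{-3j}x+f^{-3j}y+\sum_{k\in I(-2j,i)}f^{-3k}\beta(x,y)\Big)\label{Eq:F2}
\end{align}
for all $i,j\in\mathbb Z$ and $x,y\in X$.
\end{theorem}
\begin{proof}
By Proposition \ref{Pr:Conj} and Corollary \ref{Cr:MPCP}, $f$ is a Moufang permutation and $(g,\beta)$ is a construction pair whose additions $+_n$ are the operations $\oplus_n$. By \eqref{Eq:Inner},
\begin{displaymath}
b^ix\cdot b^jy=b^{i+j}(g^{-j}x)b^{-j}\cdot b^jy=b^{i+j}(g^{-j}x+_{i+2j}y).
\end{displaymath}
This is \eqref{Eq:F1}, just as \eqref{Eq:Short} is \eqref{Eq:Mult}. Since $yb^j=b^j(g^{-j}y)$, we obtain \eqref{Eq:F2} upon replacing $y$ by $g^{-j}y$ in \eqref{Eq:F1} and applying \eqref{Eq:Balanced}.
\end{proof}

\begin{theorem}\label{Th:Image}
Let $C=\langle a^3\rangle$. Then:
\begin{enumerate}
\item[(i)] $(f^3,\beta)$ is a construction pair and the Moufang loop $M=C\ltimes_{(f^3,\beta)}X$ is defined,
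\item[(ii)] $\varphi:M\to Q$, $\varphi(c,x)=cx$ is a homomorphism with image $CX$,
\item[(iii)] the kernel of $\varphi$ is $\{(c,c^{-1}):c\in C\cap X\}$, and it meets $C\times0$ and $1\times X$ trivially.
\end{enumerate}
If $Q$ is $3$-divisible and $Q/X$ is cyclic, then $a$ can be chosen so that $\varphi$ is onto $Q$.
\end{theorem}
\begin{proof}
We have just seen that $(g,\beta)$ is a construction pair. If $N=|C|$ is finite then $g^N$ is the restriction of $T_{b^N}=T_1$. Thus (i) follows from Lemma \ref{Lm:Defined} and Theorem \ref{Th:Construction}. Part (ii) is a comparison of \eqref{Eq:Mult} with \eqref{Eq:F1}, and (iii) holds because $cx=1$ means $x=c^{-1}$. For the last claim, choose $a$ so that $a^3X$ generates $Q/X$.
\end{proof}

Note that if $Q=CX$ is split and $3$-divisible then $C\cong Q/X$ is $3$-divisible. The next theorem therefore covers all split $3$-divisible abelian-by-cyclic Moufang loops.

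\begin{theorem}\label{Th:Split}
Let $(X,+)$ be an abelian group and $C=\langle b\rangle$ a $3$-divisible cyclic group. For a loop $Q$, the following are equivalent:
\begin{enumerate}
\item[(i)] $Q$ is Moufang and it contains copies of $X$ and $C$ with $X\unlhd Q$, $Q=CX$ and $C\cap X=1$.
\item[(ii)] $Q\cong C\ltimes_{(f^3,\beta)}X$ for some Moufang pair $(f,\beta)$ on $(X,+)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (ii) implies (i) by Corollary \ref{Cr:MPCP} and Theorem \ref{Th:Construction}. Assume (i) and choose $a\in C$ with $a^3=b$. The pair $(f,\beta)$ induced by $T_a$ is a Moufang pair by Proposition \ref{Pr:Conj}. The homomorphism $\varphi$ of Theorem \ref{Th:Image} is surjective since $Q=CX$, and it is injective since $C\cap X=1$.
\end{proof}

\end{document}
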